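\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Twist Contributions of All Orders in the Dipole Cascade at small-$x$:\\
Exact Asymptotics in the Scaling Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I compute the amplitude for any number of small dipoles to scatter together off a dipole target. The setting is the large-$N_C$ dipole model at fixed coupling, with its full two-dimensional kernel and eikonal multiple scattering. No ansatz for the fluctuations is made. At large rapidity and weak coupling, the ratio of each multi-dipole amplitude to the one-dipole amplitude is obtained in closed form, with no free constant. The second order twist is suppressed by the sum of two inverse logarithms, one of the dipole size and one of the coupling, times an explicit function of rapidity. All higher orders are fixed multiples of the second.
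\end{abstract}
\maketitle

\section{Introduction}
At small $x$ the gluon density of a hadron grows according to the Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation \cite{BFKL}. For large $N_C$ this growth is the mean behavior of a random cascade of color dipoles \cite{Mueller}. Multiple scattering leads to the Balitsky-Kovchegov (BK) equation \cite{BK}, whose solutions are traveling waves with a saturation scale $Q_s$ \cite{MT,MP}. The BK equation closes because the two-dipole amplitude $T_{dd}$ is replaced by a product of one-dipole amplitudes $T_d$. As in \cite{G}, I call the $k$-dipole amplitude the $k$th order twist. If factorization held, each order would cost one more power of $r^2Q_s^2$, where $r$ is the size of the probe.

For a dilute target factorization fails. Hatta and Mueller \cite{HM} and Avsar and Hatta \cite{AH} showed this from the dipole pair density, without unitarity corrections. Grossberndt \cite{G} studied the scaling region with the phenomenological model of Mueller and Munier \cite{MM}, in which a deterministic front is shifted by an exponentially distributed distance. The estimate given there is $T_{dd}/T_d\propto1/\ln(1/r^2Q_s^2)$, with an unknown coefficient. The sharpest related result is due to Le, Mueller and Munier \cite{LMM}. For an onium scattering off a nucleus, they argued that $n\ge2$ exchanges have weight proportional to $1/n(n-1)$, and obtained a parameter-free diffractive fraction. Their derivation is heuristic, follows only the dipole sizes, and its final formulas hold for $\ln(1/r^2Q_s^2)$ well below the BFKL diffusion length.

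Rigorous results concern one-dimensional models. Mytnik, Roquejoffre and Ryzhik \cite{MRR}, following Brunet and Derrida \cite{BD}, expanded the infinite-time shift of a Fisher-KPP front with small initial data. For branching Brownian motion, particle numbers behind the tip are studied in \cite{CHL,Flath} and their large deviations in \cite{ChenMa}. For branching random walks, the $1/z$ tail of the derivative martingale is found in \cite{Madaule} and moderate deviations of the maximum in \cite{CL}.

The aim of this paper is to obtain all orders of twist from the two-dimensional cascade itself. For two probes of equal size the result is
\begin{equation}
\frac{T_{dd}}{T_d}\simeq 2\ln2\left(\frac1\phi+\frac1L\right)\frac{\beta}{e^\beta-1},
\qquad \beta=\frac{2\phi L}{\sigma^2t}.
\label{ratio}
\end{equation}
Here $\phi=\gamma_0\ln(1/r^2Q_s^2)$, $L=\ln(1/\alpha_s^2)$, $t=\alpha_sN_CY/\pi$ is the rescaled rapidity, and $\gamma_0,\sigma$ are BFKL constants defined below. The sign $\simeq$ means that the ratio of the two sides tends to one. The limit $\beta\to0$ has one-dimensional counterparts: the two-term structure appears in \cite{LMM}, and can be extracted for the Fisher-KPP equation from \cite{MRR}. To my knowledge the dependence on $\beta$, the formula for any number of probes of any sizes, and a proof for the QCD kernel at fixed impact parameter are new. The full statement is the theorem of Section~\ref{stoch}.

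\section{Setting Up the Higher Order Twists}
I write transverse positions as complex numbers. A dipole $(x,y)$ splits into $(x,z)$ and $(z,y)$ at the rate
\begin{equation}
\frac{d^2z}{2\pi}\,\frac{|x-y|^2}{|x-z|^2|z-y|^2}
\end{equation}
per unit $t$, with the ultraviolet cutoff removed (see \cite{BM} for branching processes of infinite rate). I use three standard properties of the model \cite{Mueller,BFKL}. Different dipoles evolve independently. The cascade is M\"obius covariant. Finally, for $R=y-x$ and $0<{\rm Re}\,\gamma<1$, the dipoles present at rapidity $\tau$ obey
\begin{equation}
\Big\langle\sum_i|R_i|^{2\gamma}e^{in\arg R_i}\Big\rangle=e^{\tau\chi(n,\gamma)}|R|^{2\gamma}e^{in\arg R},
\qquad
\chi(n,\gamma)=2\psi(1)-\psi(\gamma+\tfrac{|n|}2)-\psi(1-\gamma+\tfrac{|n|}2).
\label{bfkl}
\end{equation}
Write $\chi(\gamma)=\chi(0,\gamma)$. Let $\gamma_0\approx0.63$ solve $\chi(\gamma_0)=\gamma_0\chi'(\gamma_0)$, and put $\chi_0=\chi(\gamma_0)$ and $\sigma^2=\gamma_0^2\chi''(\gamma_0)$.

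The target is one dipole $d_0$, with neither endpoint at the origin, evolved to rapidity $t$. Its history up to $\tau$ is denoted $\cF_\tau$. The probes are $k$ unevolved dipoles $(u_a,v_a)=r(\hat u_a,\hat v_a)$, where $\hat u_a\ne\hat v_a$ are fixed. Probes may coincide, or share an endpoint as in the BK equation. Put $r_a=u_a-v_a$ and $\nu_a=|r_a/r|^{2\gamma_0}$. Two-gluon exchange between $(x,y)$ and $(u,v)$ has amplitude $\alpha_s^2f(\rho)$, with \cite{Mueller,NW}
\begin{equation}
f(\rho)=\tfrac12\ln^2|1-\rho|,\qquad \rho=\frac{(x-y)(u-v)}{(x-u)(y-v)},\qquad 1-\rho=\frac{(x-v)(y-u)}{(x-u)(y-v)} .
\end{equation}
The opacity of a target configuration for probe $a$, the $k$th order twist, and the BFKL amplitude are
\begin{equation}
w_a=\alpha_s^2\sum_if(\rho_{a,i}),\qquad
T_{1\cdots k}=\Big\langle\prod_{a=1}^k(1-e^{-w_a})\Big\rangle,\qquad
\bar T_a=\av{w_a}.
\label{def}
\end{equation}
Thus $T_d=T_1$ and $T_{dd}=T_{12}$. Dipoles do not recombine in this model.

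The inversion $x\mapsto1/(x-u)$ turns the size $R=y-x$ and the shape $\xi=|x-y|/\max(|x|,|y|)$ into
\begin{equation}
R_u=\frac{x-y}{(x-u)(y-u)},\qquad \xi_u=\frac{|x-y|}{\max(|x-u|,|y-u|)}.
\end{equation}
By covariance, every statement about $(R,\xi)$ also holds for $(R_u,\xi_u)$. I choose units and axes so that $R_0(d_0)=1$, and define
\begin{equation}
Q_s^{2\gamma_0}=\alpha_s^2e^{\chi_0t},\qquad \phi=\gamma_0\ln\frac1{r^2Q_s^2},\qquad L=\ln\frac1{\alpha_s^2},\qquad q=\phi-L .
\end{equation}
By the \emph{scaling region} I mean any limit in which
\begin{equation}
t\to\infty,\qquad \frac{\min(\phi,L)}{\ell^2}\to\infty,\qquad\text{where }\ \ell=\ln t+\frac{(\phi+L)^2}{t}.
\label{region}
\end{equation}
This includes all $\ln^2t\ll\phi,L\lesssim\sqrt{t\ln t}$. For comparable $\phi$ and $L$ it extends to $o(t^{2/3})$. The usual logarithmic corrections to $Q_s$ shift $\phi$ by $O(\ell)$, which does not affect (\ref{ratio}).

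The derivation needs some auxiliary scales. With $\omega=\ln\min\{\ell,\min(\phi,L)/\ell^2\}\to\infty$, set
\begin{equation}
B=\omega\ell,\quad D=\omega^2\ell,\quad s_0=\omega^3\ell,\quad H=\omega^4\ell^2,\quad s=\lceil\omega^7\ell^3\rceil,\quad t_1=t-s-s_0 .
\end{equation}
Since $\omega^n\ell^2\ll\min(\phi,L)$ for every $n$, and $\phi+L\le\sqrt{\ell t}$, one has
\begin{equation}
\frac{D^2}{s_0}=B\simeq\frac{H^2}s,\qquad DH\ll s,\qquad H\ll\min(\phi,L,s^{2/3}),\qquad s+s_0\ell+D(\phi+L)\ll t .
\label{scales}
\end{equation}
Positive constants $c,C$ may depend on the fixed geometry. The symbol $\eps$ stands for any quantity bounded in modulus by $Ce^{-cB}$, and I call such quantities negligible. They stay negligible when multiplied by $e^{C\ell}$, and so by any power of $t$.

To a dipole at rapidity $\tau$ assign the level $V=\gamma_0\ln|R_0|^2-\chi_0\tau$. By (\ref{bfkl}), $M_\tau=\sum_ie^{V_i}$ is a martingale of mean one. Hence $\langle\sum_ie^{V_i}(\cdots)\rangle$ is the expectation $\mathbf E$ for a probability $\mathbf P$ on cascades with one marked dipole. This is the many-to-one construction of branching random walk theory \cite{Shi}. Under $\mathbf P$, the level $S_\tau$ and the angle $\Theta_\tau=\arg R_0$ along the marked line of descent have stationary independent increments, with
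\begin{equation}
\mathbf E\,e^{\theta S_\tau+in\Theta_\tau}=\exp\{\tau[\chi(n,\gamma_0+\gamma_0\theta)-(1+\theta)\chi_0]\}.
\label{levy}
\end{equation}
For $n=0$ call the square bracket $\Lambda(\theta)$. Then $0\le\Lambda(\theta)\le C\theta^2$ for $|\theta|\le1/2$, and $S_\tau$ has mean zero and variance $\sigma^2\tau$.

Let $p_\tau(z)=(2\pi\sigma^2\tau)^{-1/2}e^{-z^2/2\sigma^2\tau}$, and let $P_s$ be the density of $(S_s,\Theta_s)$ with respect to $dz\,d\vartheta/2\pi$. Uniformly in the variables shown,
\begin{gather}
P_s(z,\vartheta)\simeq p_s(z)\quad(|z|\le2H),\qquad \mathbf P(|S_s|>H/2)=\eps,\label{llt}\\
p_s(z+\lambda)=(1+o(1))\,p_s(z)+\eps\quad(z\in\mathbb R,\ |\lambda|\le2D).\label{shift}
\end{gather}
For the first relation, invert the Fourier transform in (\ref{levy}). On the line ${\rm Re}\,\gamma=\gamma_0$, ${\rm Re}\,\chi(n,\gamma)$ has a strict maximum at $n={\rm Im}\,\gamma=0$ and behaves as $-\ln(n^2+|\gamma|^2)$ at infinity. So the modes $n\ne0$ sum to $O(e^{-cs})\ll p_s(2H)$. The mode $n=0$ is covered by Richter's local limit theorem \cite{Richter}: with exponential moments and an eventually bounded density, the Gaussian approximation has relative error $o(1)$ for $z=o(s^{2/3})$. The second relation is the Chernoff bound with $\theta=\pm cH/s$. In (\ref{shift}), the ratio is $e^{O(DH/s)}$ for $|z|\le2H$, and otherwise both sides are negligible.

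\medskip\noindent\textbf{Lemma 1.} \emph{Let $M^{(h)}_\tau$ be the part of $M_\tau$ from lines of descent that never exceeded the level $h>0$. For $0\le\theta\le1/2$,}
\begin{equation}
\av{M_\tau^{1+\theta}}\le C(1+\tau)e^{C\theta^2\tau},\qquad \av{(M_\tau^{(h)})^{3/2}}\le C(1+\tau)e^{h/2}.
\end{equation}

\noindent\emph{Proof.} A splitting replaces $R_0$ by $zR_0$ and $(1-z)R_0$ at the rate $K(dz)=d^2z/(2\pi|z|^2|1-z|^2)$. It changes $M$ by $\Delta=e^{V_i}(|z|^{2\gamma_0}+|1-z|^{2\gamma_0}-1)$. Use
$|M+\Delta|^{1+\theta}\le M^{1+\theta}+(1+\theta)M^\theta\Delta+2|\Delta|^{1+\theta}$.
The linear term cancels against the drift $-\chi_0$ of the levels. The integral of $|\Delta|^{1+\theta}$ against $K$ converges uniformly in $\theta$, because $3\gamma_0/2<1$. Therefore
\[
\av{M_\tau^{1+\theta}}\le1+C\int_0^\tau d\tau'\Big\langle\sum_ie^{(1+\theta)V_i(\tau')}\Big\rangle=1+C\int_0^\tau d\tau'\,e^{\tau'\Lambda(\theta)} .
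\]
To justify the expectations, stop when $M$ is large and apply Fatou's lemma. Removing dipoles only lowers $M$, so the same inequality holds for $M^{(h)}$ with the sum restricted to surviving dipoles. For these $e^{3V_i/2}\le e^{h/2}e^{V_i}$. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\delta=2\gamma_0-1$. For a cascade started from a dipole of size $R$ and shape $\xi$,}
\begin{equation}
\Big\langle\sum_i|R_i|^{2\gamma_0}\xi_i^{-\delta}\Big\rangle\le Ce^{\chi_0\tau}|R|^{2\gamma_0}\xi^{-\delta}.
\end{equation}

\noindent\emph{Proof.} Since $0<\delta<1$, one has $|R|^{2\gamma_0}\xi^{-\delta}\le|R|^{2\gamma_0}+|R||x|^\delta$. A splitting at $x+zR$ raises $\sum_i|R_i||x_i|^\delta$ by at most
\[
|R||x|^\delta(|z|+|1-z|-1)+|R|^{2\gamma_0}|1-z||z|^\delta .
\]
The last term is integrable against $K$. So the mean $m(\tau)$ of this sum obeys $m'\le\chi(\frac12)m+Ce^{\chi_0\tau}|R|^{2\gamma_0}$. The claim follows because $\chi(\frac12)<\chi_0$ and $\xi\le2$. $\square$

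\section{Deterministic Evolution in the Scaling Region}
In this section I average over the last $s+s_0$ units of rapidity, and show that all probes then measure the same random variable.

Let $U_\tau(\rho)$ be the mean of $\sum_if(\rho_i)$ after rapidity $\tau$, starting from a dipole whose cross ratio with the probe is $\rho$. By covariance it depends on nothing else. Define
\begin{equation}
\zeta=\frac{|\rho|^2}{|1-\rho|}=|u-v|^2|R_u||R_v|,\qquad A=\zeta^{\gamma_0}e^{\chi_0\tau}.
\label{zeta}
\end{equation}
Since $\zeta\ge4\sinh^2(\frac12\ln|1-\rho|)$, one has $f\le C\zeta^\gamma$ for $\gamma_0/2\le\gamma\le1$. The Cauchy-Schwarz inequality, with (\ref{bfkl}) for $R_u$ and $R_v$, gives $\av{\sum_i\zeta_i^\gamma}\le e^{\tau\chi(\gamma)}\zeta^\gamma$. It follows that
\begin{equation}
U_\tau(\rho)\le CA^{1+\theta}e^{C\theta^2\tau}\quad(|\theta|\le\tfrac12),\qquad
\alpha_s^2\Big\langle\sum_iA_i\Big\rangle\le Ce^{-\phi},
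\label{bound}
\end{equation}
where the last sum runs over the target dipoles at rapidity $t-\tau$.

I also need continuity in $\rho$. The dipole $(0,1)$ has cross ratio $\rho$ with the probe $(1/\rho,\infty)$, and cross ratio $\rho''=(\rho-\rho')/(1-\rho')$ with the probe $(1/\rho,1/\rho')$. For any dipole, $\ln|1-\rho|$ for the probe $(u,u')$ is the difference of its values for $(u,\infty)$ and $(u',\infty)$. Minkowski's inequality then gives $|U_\tau(\rho)^{1/2}-U_\tau(\rho')^{1/2}|\le U_\tau(\rho'')^{1/2}$. With (\ref{bound}),
\begin{equation}
|U_\tau(\rho)-U_\tau(\rho')|\le Ce^{\chi_0\tau}|\rho|^{\gamma_0}|\rho-\rho'|^{\gamma_0}
\qquad(2|\rho-\rho'|\le|\rho|\le\tfrac14).
\label{holder}
\end{equation}

Now parametrize $\rho$ by $e^z=|\rho|^{2\gamma_0}e^{\chi_0s_0}$ and $\vartheta=\arg\rho$. Set $g(z,\vartheta)=e^{-z}U_{s_0}(\rho)$ for $|z|\le D$, and $g=0$ otherwise. By (\ref{bound}), $0\le g\le C$. Define
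\begin{equation}
\kappa=\int dz\,\frac{d\vartheta}{2\pi}\,g(z,\vartheta),\qquad
Z=Z(q)=\sum_{i\text{ at }t_1}e^{V_i}\,p_s(q-V_i).
\end{equation}

\medskip\noindent\textbf{Lemma 3.} \emph{One has $c\le\kappa\le CD$. With $o(1)$ bounded by a nonrandom quantity,}
\begin{equation}
\bar w_a\equiv\av{w_a\,|\,\cF_{t_1}}=(1+o(1))\,\nu_a\kappa e^{-\phi}Z+e_a,\qquad \av{|e_a|}\le\eps e^{-\phi}.
\label{reduce}
\end{equation}

\noindent\emph{Proof.} Consider first the dipoles at rapidity $t-s_0$. For each of them put $z_i=V_i-q+\ln\nu_a$ and $\vartheta_i=\arg(R_0r_a)$. These are the parameters of $\rho=R_0r_a$. I claim that
\begin{equation}
\alpha_s^2\sum_iU_{s_0}(\rho_{a,i})\quad\text{and}\quad \nu_a\sum_ie^{V_i-\phi}g(z_i,\vartheta_i)
\label{two}
\end{equation}
differ by at most $\eps e^{-\phi}$ in mean absolute value. Call a dipole far if $\min(|x|,|y|)\ge re^D$, and near otherwise. Taking $\theta=\pm cD/s_0$ in (\ref{bound}) shows that dipoles with $|\ln A_i|\ge D/2$ contribute at most $\eps e^{-\phi}$ to the mean of the first sum.

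For a far dipole, $\rho_{a,i}=R_0r_a(1+O(e^{-D}))$ and $|\rho_{a,i}|=O(e^{-D})$, so $\ln A_i=z_i+o(1)$. Those with $|z_i|>D$ have just been dealt with. For the others, (\ref{holder}) shows that the two terms in (\ref{two}) differ by at most $Ce^{-\gamma_0D}e^{V_i-\phi}$, which sums to $\eps e^{-\phi}$ in the mean.

For a near dipole, $m=\min(|x-u_a|,|y-u_a|)\le2re^D$. The triangle inequality gives $\zeta\ge\xi_{u_a}^2|r_a|^2/(m+|r_a|)^2$. If $A_i\le e^D$, this forces $\xi_{u_a}\le e^{-cs_0}$, because $D\ll s_0$. By (\ref{zeta}), (\ref{bound}) and Cauchy-Schwarz, such dipoles contribute to the mean of the first sum at most
\[
C\alpha_s^2r^{2\gamma_0}e^{\chi_0s_0}
\Big\langle\sum_{\xi_{u_a}\le e^{-cs_0}}|R_{u_a}|^{2\gamma_0}\Big\rangle^{1/2}
\Big\langle\sum|R_{v_a}|^{2\gamma_0}\Big\rangle^{1/2}.
\]
This is $\eps e^{-\phi}$ by Lemma 2. In the second sum, a near dipole with $|z_i|\le D$ has $\xi_0\le|R_0|re^D\le e^{-cs_0}$, and Lemma 2 applies again. The claim is proved.

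Next average the second sum in (\ref{two}) given $\cF_{t_1}$. A dipole of level $V_j$ at $t_1$ contributes $\nu_ae^{V_j-\phi}$ times the integral of $g$ against a translate of $P_s$. By (\ref{llt}) and (\ref{shift}), this integral is $(1+o(1))\kappa p_s(q-V_j)$ if $|V_j-q|\le H$. Otherwise both it and $\kappa p_s(q-V_j)$ are negligible. This proves (\ref{reduce}).

The bound $\kappa\le CD$ is clear. For the lower bound, (\ref{bound}) allows the integral of $e^{-z}U_{s_0}$ to be extended to all $|\rho|\le1/2$ at negligible cost. Represent $U_{s_0}(1/u)$ by the initial dipole $(0,1)$ and the probe $(u,\infty)$. For $|u|>m'=\max(|x|,|y|,2)$, expand $\ln|(y-u)/(x-u)|$ in a Fourier series in $\arg u$. Its first harmonic shows that the angular average of $f$ is at least $|x-y|^2/4|u|^2$. Integrating over $|u|$,
\[
\kappa+\eps\ge c\,\Big\langle\sum_ie^{-\chi_0s_0}|R_i|^{2\gamma_0}\,(|R_i|/m'_i)^{2-2\gamma_0}\Big\rangle .
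\]
The weights $e^{-\chi_0s_0}|R_i|^{2\gamma_0}$ have total mean one. By Lemma 2, at least $3/4$ of this weight has $\xi_i\ge c$. By (\ref{levy}), all but $o(1)$ of it has $|R_i|\ge2$. Hence $\kappa\ge c$. $\square$

\section{Fluctuations in the Scaling Region}\label{stoch}
The stochastic problem is solved in three steps. Fluctuations after $t_1$ are removed first. The law of $\ln Z$ is then found with resolution $D$, and finally that resolution is shown to suffice.

\medskip\noindent\emph{Late fluctuations.} Put $\tau=s+s_0$ and $\theta=H/s$. Given $\cF_{t_1}$, $w_a$ is a sum of independent terms, one for each dipole at $t_1$. By (\ref{zeta}) and Cauchy-Schwarz, the $i$th term is at most $C\alpha_s^2A_i\sqrt{M'M''}$. Here $M'$ and $M''$ are built from $R_{u_a}$ and $R_{v_a}$, and each has the law of $M_\tau$.

Split $\Delta_a=w_a-\bar w_a$ into $\Delta'$, from dipoles with $A_i\le e^{L/2}$, and the remainder $\Delta''$. For independent centered variables, $\langle|\sum X_i|^{1+\theta}\rangle\le2\sum\langle|X_i|^{1+\theta}\rangle$ \cite{vBE}. Apply this and Lemma 1 to $\Delta'$, and apply (\ref{bound}) with exponent $-\theta$ to $\Delta''$. The result is
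\[
\av{|\Delta'|^{1+\theta}}+\av{|\Delta''|}\le C\tau\,e^{-\phi-\theta L/2+C\theta^2\tau}\le\eps e^{-\phi},
\]
since $\theta L\gg\theta^2\tau\simeq B$. Therefore $\av{\min(|\Delta_a|,\Delta_a^2)}\le\eps e^{-\phi}$.

Expand the product in (\ref{def}) around $\bar w$. The linear term has zero mean, and the remainder is at most $C\sum_a\min(|\Delta_a|,\Delta_a^2)$. Then insert (\ref{reduce}). The terms $e_a$ cost $\eps e^{-\phi}$, and by concavity a factor $1+o(1)$ in $w$ changes $1-e^{-w}$ by a factor $1+o(1)$. For every $k\ge1$ this gives
\begin{equation}
T_{1\cdots k}=(1+o(1))\av{G(e^{-h_0}Z)}+\eps e^{-\phi},\qquad G(w)=\prod_{a=1}^k(1-e^{-\nu_aw}),
\label{one}
\end{equation}
where $h_0=\phi-\ln\kappa$ and $|h_0-\phi|\ll D$.

\medskip\noindent\emph{The law of $Z$.} Define the measure
\[
\mu(I)=\av{Z;\ \ln Z\in I}=\mathbf E[\,p_s(q-S_{t_1});\ \ln Z\in I\,].
\]
Let $S^*$ be the maximum of $S$ on $[0,t_1]$. I show that $|\ln Z-S^*|\le B$ apart from a negligible contribution to $\mu$. The event $S^*>t$ has probability at most $e^{-ct}$, so it is enough to treat $m\le S^*<m+1$ for each integer $0\le m\le t$. Since $Z\le M_{t_1}$, the H\"older and Markov inequalities and Lemma 1 give
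\[
\mathbf P(\ln Z>m+B,\ S^*<m+1)\le\av{M_{t_1}^{(m+1)};\ M_{t_1}>e^{m+B}}\le Ct^{2/3}e^{-B/3}.
\]
In the other direction, $S^*\ge m$ implies $\sup_\tau M_\tau\ge e^m$. For the unweighted cascade this has probability at most $e^{-m}$, by Doob's inequality. So
\[
\mathbf E[\,p_s(q-S_{t_1});\ \ln Z<m+1-B,\ S^*\ge m\,]\le e^{m+1-B}e^{-m}.
\]
Both bounds remain negligible after the sum over $m$.

By the Koml\'os-Major-Tusn\'ady theorem \cite{KMT}, a centered random walk with exponential moments can be coupled to a Brownian motion $W$ of the same variance so that their largest distance in $N$ steps exceeds $C\ln N+\lambda$ with probability at most $Ce^{-c\lambda}$. Oscillations within unit intervals also have exponential tails. Hence $\sup_{\tau\le t_1}|S_\tau-W_\tau|\le B$ except with negligible probability. Let $W^*$ be the maximum of $W$ on $[0,t_1]$, and put $\mu_0(I)=\mathbf E[p_s(q-W_{t_1});W^*\in I]$. With (\ref{shift}), for every interval $I$,
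\[
(1-o(1))\mu_0(I^-)-\eps\le\mu(I)\le(1+o(1))\mu_0(I^+)+\eps,
\]
where $I^\pm$ is $I$ enlarged or shortened by $2B$ at each finite end.

For $|h-\phi|\le3D$ the reflection principle gives
\[
\mu_0((-\infty,h])=\int_{-\infty}^hdz\,p_s(q-z)\,[p_{t_1}(z)-p_{t_1}(2h-z)]=p_{t-s_0}(q)-p_{t-s_0}(2h-q)+\eps .
\]
The upper limit could be removed because $h-q\simeq L\gg H$. This is the absorptive wall familiar from \cite{MT}, which here is derived. By (\ref{scales}), in the difference of Gaussians and in its $h$-derivative one may replace $h$ by $\phi$ and $t-s_0$ by $t$, with relative error $o(1)$. Note that $p_t(\phi+L)=p_t(q)e^{-\beta}$, and set
\begin{equation}
\cE=\frac{2(\phi+L)}{\sigma^2t}\,e^{-\beta},\qquad\beta=\frac{2\phi L}{\sigma^2t}.
\label{E}
\end{equation}
For $h,h'$ within $2D$ of $\phi$ and $h'-h\ge D/2$, I obtain
\begin{equation}
\mu(\mathbb R)\simeq p_t(q),\qquad
\mu((-\infty,h])\simeq p_t(q)(1-e^{-\beta}),\qquad
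\mu([h,h'])\simeq(h'-h)\,p_t(q)\,\cE .
\label{mu}
\end{equation}
Each right side is at least $e^{-C\ell}$, so the negligible terms have dropped out.

The first relation and Lemma 3 give
\begin{equation}
\bar T_a\simeq\nu_a\kappa e^{-\phi}p_t(q).
\label{Tbar}
\end{equation}
For the other amplitudes, introduce
\begin{equation}
J(h,q)=e^h\av{G(e^{-h}Z(q))}=\int\mu(dm)\,e^{h-m}G(e^{m-h}).
\label{J}
\end{equation}
When $k=1$ the integrand lies in $[0,\nu_1]$. It equals $\nu_1+\eps$ for $m\le h-B$, and $\eps$ for $m\ge h+B$. Thus
\begin{equation}
J(h_0,q)\simeq\nu_1p_t(q)(1-e^{-\beta})\qquad(k=1).
\label{J1}
\end{equation}

\medskip\noindent\emph{Early fluctuations.} When $k\ge2$ the integrand in (\ref{J}) is at most $Ce^{-|m-h|}$. It probes $\mu$ on a scale of order one, finer than (\ref{mu}) resolves. The remedy is to show that $J$ hardly depends on $h$.

Decompose $e^{-h}Z=\sum_jX_j$ according to the ancestors $j$ at the early rapidity $s$. Given $\cF_s$ the $X_j$ are independent, with means at most $e^{V_j-h}$. Since $G(0)=0$ and $G',G''$ are bounded, $|G(X+X')-G(X)-G(X')|\le CX\min(1,X')$. Telescoping,
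\[
\Big|G\Big(\sum_jX_j\Big)-\sum_jG(X_j)\Big|\le C\sum_jX_j\min\Big(1,\sum_{l\ne j}X_l\Big).
\]
By independence and Jensen's inequality, the mean of the right side is at most $Ce^{-h}\langle M_s\min(1,e^{-h}M_s)\rangle$. For $|h-\phi|\le D$, Lemma 1 with $\theta=H/s$ bounds this by $Cs\,e^{-h-\theta h+C\theta^2s}\le\eps e^{-h}$. Therefore
\[
J(h,q)=\mathbf E\,\tilde J(h-S_s,q-S_s)+\eps ,
\]
where $\tilde J$ is defined like $J$ for a cascade of length $t_1-s$. One has $0\le\tilde J\le C$, because $G(w)\le Cw$.

Shifting both $h$ and $q$ by $\lambda$, with $|\lambda|\le D$, now only translates the density of $S_s$. By (\ref{llt}) and (\ref{shift}), this changes $J$ by a factor $1+o(1)$ and a negligible term. Shifting $q$ back has an equally small effect, since (\ref{shift}) gives $Z(q+\lambda)=(1+o(1))Z(q)+\eps M_{t_1}$. Hence, uniformly,
\begin{equation}
J(h,q)=(1+o(1))J(\phi,q)+\eps\qquad(|h-\phi|\le D).
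\label{flat}
\end{equation}

Integrate (\ref{J}) over $h\in[\phi,\phi+D]$, and let $I_G=\int_0^\infty G(w)\,dw/w^2$. At fixed $m$ the $h$-integral lies in $[0,I_G]$. It equals $I_G+\eps$ for $m\in[\phi+B,\phi+D-B]$, and $\eps$ for $m\notin[\phi-B,\phi+D+B]$. As $B\ll D$, (\ref{mu}) and (\ref{flat}) yield
\begin{equation}
J(h_0,q)\simeq I_G\,p_t(q)\,\cE\qquad(k\ge2).
\label{Jk}
\end{equation}
An integration by parts and Frullani's formula give $I_G=\sum_N(-1)^{|N|}\nu_N\ln\nu_N$. The sum is over nonempty $N\subseteq\{1,\dots,k\}$, with $\nu_N=\sum_{a\in N}\nu_a$, and it is homogeneous of degree one in the $\nu_a$. Combining (\ref{one}), (\ref{Tbar}), (\ref{J1}) and (\ref{Jk}) eliminates $\kappa$ and proves the main result.

\medskip\noindent\textbf{Theorem.} \emph{Fix $k$ and the shape of the probe system, and write $\bar T_N=\sum_{a\in N}\bar T_a$. Throughout the region (\ref{region}), with $\beta$ and $\cE$ as in (\ref{E}),}
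\begin{equation}
T_a\simeq(1-e^{-\beta})\,\bar T_a,\qquad
T_{1\cdots k}\simeq\cE\sum_{\emptyset\ne N\subseteq\{1,\dots,k\}}(-1)^{|N|}\,\bar T_N\ln\bar T_N\quad(k\ge2).
\label{main}
\end{equation}
\emph{The BFKL amplitudes satisfy $\bar T_a/\bar T_b\simeq|r_a/r_b|^{2\gamma_0}$ and $\bar T_a=e^{-\phi+O(\ell)}$.}

\medskip\noindent\emph{Ratios of twists.} For two probes, put $x_a=\nu_a/(\nu_1+\nu_2)$. Then
\begin{equation}
\frac{T_{12}}{T_1+T_2}\simeq(-x_1\ln x_1-x_2\ln x_2)\left(\frac1\phi+\frac1L\right)\frac\beta{e^\beta-1}.
\end{equation}
Equal sizes give (\ref{ratio}). The orientations and relative positions of the probes have dropped out. For $\beta\ll1$ and $\phi\ll L$, (\ref{ratio}) is the inverse logarithm proposed in \cite{G}, with coefficient $2\ln2/\gamma_0$. For $\beta\ll1$ and $\phi\gg L$, the ratio stops falling with $r$ and stays at $\ln2/\ln(1/\alpha_s)$. It falls again, as $e^{-\beta}$, when $\beta\gg1$.

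For $k$ probes of equal size,
\begin{equation}
\frac{T_{1\cdots k}}{T_{dd}}\to\frac1{2\ln2}\sum_{j=2}^k(-1)^j\binom kj\,j\ln j,
\qquad\text{so that}\quad\frac{T_{ddd}}{T_{dd}}\to\frac{3\ln(4/3)}{2\ln2}.
\end{equation}
There is no hierarchy of twists beyond the second order. Also $T_{dd}/T_d^2=(r^2Q_s^2)^{-\gamma_0+o(1)}$. Factorization thus fails by a power, where \cite{G} reported logarithms.

\medskip\noindent\emph{The distribution of the opacity.} Take all probes identical, with opacity $w$ and BFKL amplitude $\bar T$. Weight the law of $1-e^{-w}\in[0,1]$ by $(1-e^{-w})^2/\cE\bar T$. By (\ref{main}), its moments converge to those of the image of $(1-e^{-w})^2dw/w^2$. On a compact interval this implies weak convergence. So for fixed $z>0$ and $n\ge2$,
\begin{equation}
{\rm Prob}(w>z)\simeq\frac{\cE\bar T}z,\qquad \av{\frac{w^n}{n!}e^{-w}}\simeq\frac{\cE\bar T}{n(n-1)} .
\label{tail}
\end{equation}
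The first relation is the exponential law for the front shift $\ln w$ used in \cite{MM,G}, now with its normalization. The second is the law of \cite{LMM}, for a dipole target.

A heuristic comparison checks the coefficient. A nuclear front evolved over $t_0\ll t$ resembles a mixture of probes with weight $Le^{-L^2/2\sigma^2t_0}dL$. For $\beta\ll1$, averaging $\cE$ and $\beta$ separately turns $1/\phi+1/L$ into $1/\phi+\sqrt{2/\pi\sigma^2t_0}$. This agrees with Eqs.~(48) and (54) of \cite{LMM}.

\medskip\noindent\emph{A front with a logarithmic profile.} In \cite{G} the amplitude in one event is taken to be $w\ln(1/w)$ for $w<1$, and zero otherwise, in place of $1-e^{-w}$. The theorem also settles this case.

\medskip\noindent\textbf{Corollary.} \emph{Let $F\ge0$ be bounded and continuous, with $F(w)/[w\ln(1/w)]\to1$ as $w\to0$. In the region (\ref{region}),}
\begin{equation}
\av{F(w)^k}\simeq\cE\bar T\int_0^\infty\frac{dw}{w^2}F(w)^k\qquad(k\ge2).
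\end{equation}
\emph{If also $\phi/L\to0$ and $\beta\to0$, then $\av{F(w)}\simeq\frac12\phi^2\cE\bar T$.}

\smallskip\noindent\emph{Proof.} Multiplying $\alpha_s^2$ by $e^\lambda$ at fixed $r$ and $t$ maps $(w,\bar T,\phi,L)$ to $(e^\lambda w,e^\lambda\bar T,\phi-\lambda,L-\lambda)$. The theorem holds along every sequence obeying (\ref{region}). Hence, for fixed $0<\eta<1$ and uniformly in $0\le\lambda\le(1-\eta)\min(\phi,L)$,
\begin{equation}
{\rm Prob}(w>e^{-\lambda})\simeq e^\lambda\,\bar T\,\cE(\phi-\lambda,L-\lambda).
\label{uniform}
\end{equation}
For $\lambda\le B$ the last factor is $\simeq\cE$. For $k\ge2$ one has $F^k\le Cw^{3/2}$. So for small $z$ the range $e^{-B}<w\le z$ contributes at most $C\sqrt z\,\cE\bar T$, and the range $w\le e^{-B}$ at most $\eps\bar T$. Use weak convergence for $w>z$, and let $z\to0$.

If $\phi/L\to0$ and $\beta\to0$, the last factor in (\ref{uniform}) is $\simeq\cE$ up to $\lambda=(1-\eta)\phi$. Put $w_0=e^{-(1-\eta)\phi}$. Integrating $w\ln(1/w)$ by parts against (\ref{uniform}) shows that $w>w_0$ contributes $\simeq\frac12(1-\eta)^2\phi^2\cE\bar T$ to $\av F$. The first formula in (\ref{main}), at the shifted coupling, gives
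\[
\av{w;\,w\le w_0}\le2w_0\av{1-e^{-w/w_0}}\simeq2\eta\phi\,\cE\bar T .
\]
So $e^{-2\phi}<w\le w_0$ contributes at most $C\eta\phi^2\cE\bar T$. Smaller $w$ contribute at most $C\phi e^{-2\phi}\ll\cE\bar T$. Now let $\eta\to0$. $\square$

\smallskip
For the profile of \cite{G}, the corollary confirms the squared logarithm found there in $T_d$. Since $\int_0^1\ln^2w\,dw=2$, it also gives $T_{dd}/T_d\simeq4/\phi^2$. The single inverse logarithm therefore belongs to the eikonal profile, and the logarithmic profile gives its square.

\section{Summary and Conclusions}
I have derived the leading asymptotics of every multi-dipole amplitude on a dipole target, at fixed impact parameter and with the exact leading order kernel. Equation (\ref{main}) expresses them all through the BFKL amplitude. The mechanism is that every order $k\ge2$ is dominated by the same rare events, in which one line of descent reaches the level $\phi$ and makes the opacity of order one. The probability of these events fixes the second order twist, and the higher orders differ from it only by numbers.

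The theorem concerns the model (\ref{def}). It omits the running of the coupling. It also omits recombination in the target, which is expected to modify the front once $t$ is of order $L^2$ \cite{MM}. The corollary allows the profile of a saturated front but does not derive it from recombination. The limit requires $\phi,L\gg\ln^2t$, so it does not cover $t\to\infty$ at fixed $\alpha_s$, and I make no claim about its accuracy at present energies. Further work should treat these effects, together with probes whose separation is exponentially larger than their size.

\begin{thebibliography}{99}
\bibitem{BFKL} E.~A. Kuraev, L.~N. Lipatov and V.~S. Fadin, Sov. Phys. JETP \textbf{45}, 199 (1977); I.~I. Balitsky and L.~N. Lipatov, Sov. J. Nucl. Phys. \textbf{28}, 822 (1978); L.~N. Lipatov, Sov. Phys. JETP \textbf{63}, 904 (1986).
\bibitem{Mueller} A.~H. Mueller, Nucl. Phys. B \textbf{415}, 373 (1994); \textbf{437}, 107 (1995).
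\bibitem{BK} I. Balitsky, Nucl. Phys. B \textbf{463}, 99 (1996); Y.~V. Kovchegov, Phys. Rev. D \textbf{60}, 034008 (1999).
\bibitem{MT} A.~H. Mueller and D.~N. Triantafyllopoulos, Nucl. Phys. B \textbf{640}, 331 (2002).
\bibitem{MP} S. Munier and R. Peschanski, Phys. Rev. Lett. \textbf{91}, 232001 (2003).
\bibitem{G} S.~K. Grossberndt, arXiv:2003.09303.
\bibitem{HM} Y. Hatta and A.~H. Mueller, arXiv:hep-ph/0702023.
\bibitem{AH} E. Avsar and Y. Hatta, arXiv:0805.0710.
\bibitem{MM} A.~H. Mueller and S. Munier, arXiv:1405.3131.
\bibitem{LMM} A.~D. Le, A.~H. Mueller and S. Munier, arXiv:2103.10088.
\bibitem{MRR} L. Mytnik, J.-M. Roquejoffre and L. Ryzhik, arXiv:2009.02042.
\bibitem{BD} \'E. Brunet and B. Derrida, J. Stat. Phys. \textbf{143}, 420 (2011).
\bibitem{CHL} A. Cortines, L. Hartung and O. Louidor, arXiv:1703.06529 and arXiv:1902.08197. See also \emph{Distribution of the number of particles far behind the leader of branching Brownian motion clusters}, arXiv:2612.46115.
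\bibitem{Flath} G. Flath, arXiv:2504.20833.
\bibitem{ChenMa} X. Chen and H. Ma, arXiv:2409.16104.
\bibitem{Madaule} T. Madaule, \emph{The tail distribution of the derivative martingale and the global minimum of the branching random walk}, arXiv preprint (2016).
\bibitem{CL} L. Chataignier and L. Luo, arXiv:2601.08766.
\bibitem{BM} J. Bertoin and B. Mallein, Ann. Probab. \textbf{47}, 1619 (2019).
\bibitem{NW} H. Navelet and S. Wallon, arXiv:hep-ph/9705296.
\bibitem{Shi} Z. Shi, \emph{Branching Random Walks}, Lecture Notes in Mathematics 2151 (Springer, 2015).
\bibitem{Richter} W. Richter, Theory Probab. Appl. \textbf{2}, 206 (1957).
\bibitem{vBE} B. von Bahr and C.-G. Esseen, Ann. Math. Statist. \textbf{36}, 299 (1965).
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, Z. Wahrsch. Verw. Gebiete \textbf{32}, 111 (1975); \textbf{34}, 33 (1976).
\end{thebibliography}
\end{document}
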